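\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dV}{\,{\rm d}V_F}
\newcommand{\Dc}{{\bf D}_c}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\large\sc A Short Proof of the Rellich Inequalities\\ on Finsler-Hadamard Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize\noindent
Krist\'aly and Repov\v s established two sharp weighted Rellich inequalities, with curvature remainders, on reversible Finsler-Hadamard manifolds with vanishing mean covariation. We derive both from one integration by parts and two applications of the Cauchy-Schwarz inequality. The proof shows that negative curvature acts as an increase of the dimension. We also show that the restriction on the dimension in the second inequality is necessary.}
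\end{abstract}

\section{Introduction and main results}

For $n\geq 5$ and $u\in C_0^\infty(\mathbb R^n)$, the classical {\it Rellich inequalities} read
$$
\int_{\mathbb R^n}(\Delta u)^2\,{\rm d}x\geq\frac{n^2(n-4)^2}{16}\int_{\mathbb R^n}\frac{u^2}{|x|^4}\,{\rm d}x,
\qquad
\int_{\mathbb R^n}(\Delta u)^2\,{\rm d}x\geq\frac{n^2}{4}\int_{\mathbb R^n}\frac{|\nabla u|^2}{|x|^2}\,{\rm d}x.
$$
Neither constant can be increased. Weighted and improved forms are given by Davies and Hinz \cite{DH}, Tertikas and Zographopoulos \cite{TZ}, and Ghoussoub and Moradifam \cite{GM}.

Versions on Riemannian manifolds were obtained by Kombe and \"Ozaydin \cite{KO}, Yang, Su and Kong \cite{YSK}, and Nguyen \cite{Ng}, among others. Krist\'aly and Repov\v s \cite{KR} proved both inequalities on {\it Finsler-Hadamard manifolds}, that is, complete, simply connected Finsler manifolds of non-positive flag curvature. Their proof has three stages. A quantitative Hardy inequality is derived from a substitution and the convexity of the dual metric. This yields the first Rellich inequality, which is then fed into a further estimate to give the second. Yuan, Zhao and Shen \cite{YZS} extended the first inequality to nonreversible metrics.

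The shortest earlier arguments that we know in variable curvature are the Riemannian ones of Farkas, Kaj\'ant\'o and Krist\'aly \cite{FKK}. They use a separate general theorem for each type of inequality. Each theorem rests on two convexity estimates and on auxiliary functions that must satisfy a differential inequality. Kaj\'ant\'o \cite{Ka} treats space forms in a related way, and Gesztesy and Littlejohn \cite{GL} treat $\mathbb R^n$ by factorization.

This note proves the theorems of \cite{KR}, with all their weights, remainders and sharpness statements, by a more direct route. It has two features.
\begin{itemize}
\item One integral, denoted by $h$ below, carries all the geometry. Keeping $h$ unevaluated reduces both theorems to the same two inequalities between numbers, from which each follows in a line. There is no substitution, no auxiliary function or parameter to choose, and no passage from one Rellich inequality to the other.
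\item The remainder terms need no separate bookkeeping. We obtain the Euclidean inequalities with a larger number in place of $n$, and the remainders of \cite{KR} appear on expanding the constants.
\end{itemize}
The individual estimates are classical. Pairing $\Delta(u^2)$ with a superharmonic weight and applying H\"older's inequality is the method of \cite{DH}, and it is used in \cite{KR,FKK}. Our bound for $h$ is the usual vector field proof of Hardy's inequality, in the multiplicative form found in \cite[Theorem 3.1]{KKPZ}. The simplification lies in how these estimates are combined.

Throughout the paper, $(M,F)$ is an $n$-dimensional reversible Finsler-Hadamard manifold with vanishing mean covariation and flag curvature ${\bf K}\leq c\leq 0$. We write $d$ for the distance from a fixed point $x_0$, $F^*$ for the dual metric, $\Delta$ for the Finsler-Laplace operator and ${\rm d}V_F$ for the Busemann-Hausdorff measure. For $n-4+\alpha>0$, the {\it Green-deflection} of \cite{KR} is
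$$
G_F^\alpha(u)=\int_M\left[u^2\Delta(d^{\alpha-2})-d^{\alpha-2}\Delta(u^2)\right]\dV,
$$
and the admissible class is
$$
C^\infty_{0,F,\alpha}(M)=\{u\in C_0^\infty(M):G_F^\alpha(u)=0\}.
$$
In the Riemannian case, Green's identity shows that this class is all of $C_0^\infty(M)$. The weighted inequalities are Theorems \ref{I} and \ref{II}. Without weights they give the following statement.

\begin{theorem}\label{intro}
Let $u\in C^\infty_{0,F,0}(M)$ and put
$$
R(u)=\int_M\frac{3|c|\,u^2}{(\pi^2+|c|d^2)\,d^2}\dV.
$$
\begin{itemize}
\item[{\rm (a)}] If $n\geq5$, then
$$
\int_M(\Delta u)^2\dV\geq\frac{n^2(n-4)^2}{16}\int_M\frac{u^2}{d^4}\dV+\frac{n(n-1)(n-2)(n-4)}{4}\,R(u).
$$
\item[{\rm (b)}] If $n\geq8$, then
$$
\int_M(\Delta u)^2\dV\geq\frac{n^2}{4}\int_M\frac{F^*(Du)^2}{d^2}\dV+\frac{n(n-1)(n-4)^2}{8}\,R(u).
$$
\end{itemize}
The constants $\frac{n^2(n-4)^2}{16}$ and $\frac{n^2}{4}$ are sharp.
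\end{theorem}

\begin{remark}\rm
This is \cite[Theorem 1.1]{KR}, where (b) is stated for $n\geq9$. For each $n\in\{5,6,7\}$, part (b) fails on some Riemannian Hadamard manifold; see Remark \ref{range}.
\end{remark}

Section \ref{prelim} lists the standard facts that we need, and Section \ref{main} contains the proofs. Section \ref{final} discusses the role of the dimension. No result of \cite{KR} is used.

\section{Preliminaries}\label{prelim}

We refer to \cite{BCS,Sh} for the basic notions of Finsler geometry, including the flag curvature and the mean covariation (or $S$-curvature). Base points are omitted from the notation.

The dual metric is $F^*(\xi)=\sup_{y\neq0}\xi(y)/F(y)$. Since $F$ is reversible, $|\xi(y)|\leq F^*(\xi)F(y)$. The gradient $\nabla u$ is the Legendre transform of the differential $Du$, so that $Du(\nabla u)=F^*(Du)^2$. Moreover $\Delta u=\dv\nabla u$, where the divergence is taken with respect to ${\rm d}V_F$.

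The Legendre transform is locally Lipschitz, so $\Delta u$ is bounded for $u\in C_0^\infty(M)$. By reversibility it commutes with multiplication by real numbers, which gives the chain rule $\nabla f(u)=f'(u)\nabla u$. In particular,
\begin{equation}\label{square}
\Delta(u^2)=2F^*(Du)^2+2u\Delta u\quad\text{a.e.}
\end{equation}

By the Cartan-Hadamard theorem \cite[Theorem 9.4.1]{BCS}, the map $(r,y)\mapsto\exp_{x_0}(ry)$, with $r>0$ and $y\in\Sigma=\{y\in T_{x_0}M:F(y)=1\}$, defines smooth polar coordinates on $M\setminus\{x_0\}$. In these coordinates $d=r$ and $\nabla d=\partial_r$, and $F(\nabla d)=Dd(\nabla d)=1$. The map is smooth up to $r=0$, and in a chart centered at $x_0$ it has the form $ry+r^2w(r,y)$ with $w$ smooth. Taking its Jacobian, we find
\begin{equation}\label{polar}
{\rm d}V_F=r^{n-1}\theta(r,y)\,{\rm d}r\,{\rm d}\nu(y),\qquad \theta(0,\cdot)=1,
\end{equation}
where $\nu$ is a finite positive measure on $\Sigma$ and $\theta$ is smooth and positive on $[0,\infty)\times\Sigma$. Hence
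\begin{equation}\label{pole}
d\,\Delta d=n-1+r\,\partial_r\ln\theta\longrightarrow n-1\quad\text{as } x\to x_0.
\end{equation}

Finally, let ${\bf D}_0=0$, and for $c<0$ let
$$
\Dc(r)=\sqrt{|c|}\,r\coth\big(\sqrt{|c|}\,r\big)-1\geq0.
$$
We use the following Laplace comparison theorem.

\begin{theorem}[{Wu and Xin \cite[Theorem 5.1]{WX}}]\label{comparison}
On a Finsler-Hadamard manifold with vanishing mean covariation and ${\bf K}\leq c\leq0$, one has $d\,\Delta d\geq(n-1)(1+\Dc(d))$ away from $x_0$.
\end{theorem}

\section{Main results}\label{main}

Let $\alpha<2$ and $n-4+\alpha>0$, and consider the positive numbers
$$
\gamma=\frac{n-4+\alpha}{2},\qquad k=2-\alpha,\qquad \beta=\gamma+k=\frac{n-\alpha}{2}.
$$
Note that $\beta+\gamma=n-2$. By \eqref{polar}, the weight $d^{\alpha-4}$ is locally integrable. Together with \eqref{pole}, this shows that all integrals below converge.

The admissible class is closed under multiplication by constants, and the inequalities to be proved are homogeneous. We may therefore fix $u\in C^\infty_{0,F,\alpha}(M)$ with
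\begin{equation}\label{norm}
\int_M d^{\alpha-4}u^2\dV=1.
\end{equation}
Define $A,B,\delta\geq0$ by
$$
A^2=\int_M d^{\alpha}(\Delta u)^2\dV,\qquad B^2=\int_M d^{\alpha-2}F^*(Du)^2\dV,
$$
$$
\delta=\frac{n-1}{2}\int_M d^{\alpha-4}\Dc(d)\,u^2\dV.
$$

\begin{lemma}\label{key}
There is a number $h\geq\gamma+\delta$ such that
$$
B\geq h\qquad\text{and}\qquad A\geq B^2+kh.
$$
\end{lemma}

{\it Proof.} Put
$$
X=d^{\alpha-3}\nabla d,\qquad h=\frac12\int_M u^2\dv X\dV.
$$
Since $\dv X=d^{\alpha-4}(\alpha-3+d\,\Delta d)$, Theorem \ref{comparison} and \eqref{norm} give $h\geq\gamma+\delta$.

Integrate by parts on $\{d>\rho\}$ and let $\rho\to0$. The boundary term is $O(\rho^{2\gamma})$ by \eqref{polar}. Thus, by the Cauchy-Schwarz inequality and \eqref{norm},
$$
h=-\int_M u\,Du(X)\dV\leq\int_M d^{\alpha-3}|u|\,F^*(Du)\dV\leq B.
$$
Next, $\Delta(d^{\alpha-2})=-k\dv X$. In view of \eqref{square}, the condition $G_F^\alpha(u)=0$ says precisely that
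$$
B^2+kh=-\int_M d^{\alpha-2}u\,\Delta u\dV.
$$
The right side is at most $A$, again by the Cauchy-Schwarz inequality and \eqref{norm}. \hfill$\square$

\medskip
The next two theorems are Theorems 3.1 and 3.2 of \cite{KR}; the second also covers the endpoint $n-8+3\alpha=0$. A constant is called {\it sharp} if it is the infimum, over non-zero admissible $u$, of the left side divided by the integral that the constant multiplies.

\begin{theorem}[Rellich inequality I]\label{I}
Let $\alpha<2$ and $n-4+\alpha>0$. Every $u\in C^\infty_{0,F,\alpha}(M)$ satisfies
\begin{align*}
\int_M d^\alpha(\Delta u)^2\dV\geq{}&\frac{(n-4+\alpha)^2(n-\alpha)^2}{16}\int_M d^{\alpha-4}u^2\dV\\
&+\frac{(n-4+\alpha)(n-\alpha)(n-2)(n-1)}{4}\int_M d^{\alpha-4}\Dc(d)\,u^2\dV,
\end{align*}
and the first constant is sharp.
\end{theorem}

{\it Proof.} By Lemma \ref{key},
\begin{equation}\label{first}
A\geq h(h+k)\geq(\gamma+\delta)(\beta+\delta).
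\end{equation}
Hence $A^2\geq\beta^2\gamma^2+2\beta\gamma(n-2)\delta$, which is the asserted inequality.

For sharpness, fix a non-zero $\chi\in C_0^\infty((1,2))$, and for $\varepsilon>0$ let
$$
u_\varepsilon=d^{-\gamma}\chi(s),\qquad s=-\varepsilon\ln d.
$$
This function is smooth and is supported in the shell $\{1<s<2\}$, which shrinks to $x_0$ as $\varepsilon\to0$. It is admissible. Indeed, writing $u_\varepsilon^2=f(d)$ and $d^{\alpha-2}=g(d)$, we have
$$
\int_M f(d)\,\Delta(g(d))\dV=-\int_M f'(d)g'(d)\dV=\int_M g(d)\,\Delta(f(d))\dV.
$$
By the chain rule, \eqref{pole} and \eqref{polar}, uniformly on the shell,
\begin{gather*}
d^{\gamma+2}\Delta u_\varepsilon=\gamma(\gamma+1-d\,\Delta d)\chi(s)+O(\varepsilon)=-\beta\gamma\,\chi(s)+o(1),\\
\varepsilon\,d^{-n}\dV=(1+o(1))\,{\rm d}s\,{\rm d}\nu.
\end{gather*}
Since $\alpha-4-2\gamma=-n$, it follows that
\begin{equation}\label{limit}
\frac{\int_M d^\alpha(\Delta u_\varepsilon)^2\dV}{\int_M d^{\alpha-4}u_\varepsilon^2\dV}
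=\frac{\beta^2\gamma^2\int_1^2\chi^2\,{\rm d}s+o(1)}{\int_1^2\chi^2\,{\rm d}s+o(1)}\longrightarrow\beta^2\gamma^2.
\end{equation}
Thus $\beta^2\gamma^2$ is sharp. \hfill$\square$

\begin{theorem}[Rellich inequality II]\label{II}
Let $\alpha<2$ and $n-8+3\alpha\geq0$. Every $u\in C^\infty_{0,F,\alpha}(M)$ satisfies
\begin{align*}
\int_M d^\alpha(\Delta u)^2\dV\geq{}&\frac{(n-\alpha)^2}{4}\int_M d^{\alpha-2}F^*(Du)^2\dV\\
&+\frac{(n-4+\alpha)^2(n-\alpha)(n-1)}{8}\int_M d^{\alpha-4}\Dc(d)\,u^2\dV,
\end{align*}
and the first constant is sharp.
\end{theorem}

{\it Proof.} The hypotheses mean that $\gamma\geq k>0$. So Lemma \ref{key} applies and gives $B\geq h\geq\gamma\geq k$, whence
\begin{equation}\label{second}
A\geq B^2+kh=(h+k)B+(B-h)(B-k)\geq(\beta+\delta)B.
\end{equation}
Squaring and using $B\geq\gamma$, we get $A^2\geq\beta^2B^2+2\beta\gamma^2\delta$, which is the asserted inequality.

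For the normalized functions $u_\varepsilon$, relation \eqref{limit} gives $A^2/B^2\leq A^2/\gamma^2\to\beta^2$. Thus $\beta^2$ is sharp. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{intro}.} Euler's partial fraction expansion gives, for $t>0$,
$$
t\coth t-1=\sum_{j\geq1}\frac{2t^2}{j^2\pi^2+t^2}\geq\frac{2t^2}{\pi^2+t^2}\sum_{j\geq1}\frac1{j^2}\geq\frac{3t^2}{\pi^2+t^2}.
$$
Therefore $\int_M d^{-4}\Dc(d)u^2\dV\geq R(u)$, and it remains to put $\alpha=0$ in Theorems \ref{I} and \ref{II}. \hfill$\square$

\section{Concluding remarks}\label{final}

\begin{remark}\rm [{\it Curvature as extra dimension}]
With $N=n+2\delta$, inequalities \eqref{first} and \eqref{second} become
$$
A^2\geq\frac{(N-4+\alpha)^2(N-\alpha)^2}{16},\qquad A^2\geq\frac{(N-\alpha)^2}{4}\,B^2.
$$
These are the Euclidean constants in the ``dimension'' $N\geq n$, which depends on $u$. For $c<0$ they give strictly more than Theorems \ref{I} and \ref{II}, where only the terms of order at most one in $\delta$ are kept.
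\end{remark}

\begin{remark}\label{range}\rm [{\it The range in Theorem \ref{II} is optimal}]
In \cite[Remark 4.1]{KR} it is suggested that the condition on $n-8+3\alpha$ might be removable. It is not, even for Riemannian metrics. We adapt the spherical harmonic test functions of the Euclidean theory \cite{TZ,GM} to a wide cone with a smoothed tip.

Suppose that $0<\gamma<k$, so that $\beta>2\gamma$. Choose $L>1$ so large that
$$
\lambda:=\frac{n-1}{L^2}<\beta(\beta-2\gamma).
$$
Let $\psi$ be a smooth convex function on $[0,\infty)$ with $\psi(r)=r$ near $0$ and $\psi'(r)=L$ for large $r$. Equip $M=\mathbb R^n$ with the complete metric ${\rm d}r^2+\psi(r)^2g_S$, where $g_S$ is the metric of the unit sphere $S$, and let $x_0=0$. The sectional curvatures lie between $-\psi''/\psi$ and $(1-\psi'^2)/\psi^2$. Both are non-positive, so $M$ is a Hadamard manifold.

Let $Y$ be a coordinate function on $S$, so that $-\Delta_SY=(n-1)Y$. With $\chi$ as before, put
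$$
v_\varepsilon=r^{-\gamma}\chi(s)Y,\qquad s=\varepsilon\ln r.
$$
The shell $\{1<s<2\}$ now escapes to infinity as $\varepsilon\to0$, so $\psi/r\to L$ and $r\psi'/\psi\to1$ on it. Since $\Delta=\partial_r^2+(n-1)(\psi'/\psi)\partial_r+\psi^{-2}\Delta_S$, we have, uniformly on the shell,
\begin{align*}
r^{\gamma+2}\Delta v_\varepsilon&=-(\beta\gamma+\lambda)\chi(s)Y+o(1),\\
r^{2\gamma+2}|\nabla v_\varepsilon|^2&=\chi(s)^2\big(\gamma^2Y^2+L^{-2}|\nabla_SY|^2\big)+o(1),\\
\varepsilon\,r^{-n}\dV&=(L^{n-1}+o(1))\,{\rm d}s\,{\rm d}V_S.
\end{align*}
Using $\int_S|\nabla_SY|^2\,{\rm d}V_S=(n-1)\int_SY^2\,{\rm d}V_S$, we conclude that
$$
\frac{\int_M r^\alpha(\Delta v_\varepsilon)^2\dV}{\int_M r^{\alpha-2}|\nabla v_\varepsilon|^2\dV}
\longrightarrow\frac{(\beta\gamma+\lambda)^2}{\gamma^2+\lambda}
=\beta^2-\frac{\lambda\big(\beta(\beta-2\gamma)-\lambda\big)}{\gamma^2+\lambda}<\beta^2.
$$
So Rellich inequality II fails on $M$, even without its remainder. For $\alpha=0$ this covers $n=5,6,7$.
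\end{remark}

\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S.-S. Chern, Z. Shen, An Introduction to Riemann-Finsler Geometry. Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{DH} E. B. Davies, A. M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$. Math. Z. 227 (1998), 511--523.

\bibitem{FKK} C. Farkas, S. Kaj\'ant\'o, A. Krist\'aly, Sharp spectral gap estimates for higher-order operators on Cartan-Hadamard manifolds. arXiv:2307.02911.

\bibitem{GL} F. Gesztesy, L. Littlejohn, Factorizations and Hardy-Rellich-type inequalities. arXiv:1701.08929.

\bibitem{GM} N. Ghoussoub, A. Moradifam, Bessel pairs and optimal Hardy and Hardy-Rellich inequalities. Math. Ann. 349 (2011), 1--57.

\bibitem{Ka} S. Kaj\'ant\'o, Rellich inequalities via Riccati pairs on model space forms. arXiv:2307.10906.

\bibitem{KKPZ} S. Kaj\'ant\'o, A. Krist\'aly, I. R. Peter, W. Zhao, A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities. arXiv:2303.09965.

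\bibitem{KO} I. Kombe, M. \"Ozaydin, Hardy-Poincar\'e, Rellich and uncertainty principle inequalities on Riemannian manifolds. Trans. Amer. Math. Soc. 365 (2013), 5035--5050.

\bibitem{KR} A. Krist\'aly, D. Repov\v s, Quantitative Rellich inequalities on Finsler-Hadamard manifolds. Commun. Contemp. Math. 18 (2016), no. 6. Numbering refers to the 2013 preprint, arXiv:1312.6699.

\bibitem{Ng} V. H. Nguyen, Sharp Hardy and Rellich type inequalities on Cartan-Hadamard manifolds and their improvements. arXiv:1708.09306.

\bibitem{Sh} Z. Shen, Lectures on Finsler Geometry. World Scientific, 2001.

\bibitem{TZ} A. Tertikas, N. B. Zographopoulos, Best constants in the Hardy-Rellich inequalities and related improvements. Adv. Math. 209 (2007), 407--459.

\bibitem{WX} B. Y. Wu, Y. L. Xin, Comparison theorems in Finsler geometry and their applications. Math. Ann. 337 (2007), 177--196.

\bibitem{YSK} Q. Yang, D. Su, Y. Kong, Hardy inequalities on Riemannian manifolds with negative curvature. Commun. Contemp. Math. 16 (2014), 1350043.

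\bibitem{YZS} L. Yuan, W. Zhao, Y. Shen, Improved Hardy and Rellich inequalities on nonreversible Finsler manifolds. arXiv:1710.00135.

\end{thebibliography}
\end{document}
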